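\documentclass[11pt,letterpaper]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\D}{\mathbb{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\vv}{\mathfrak{v}}

\title[Extremal maps and the heights map]{Teichm\"uller and uniquely extremal maps on arbitrary Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X=\D/\Gamma$ be a Riemann surface, with no restriction on the Fuchsian group $\Gamma$. We show that the mapping by heights decides whether $[f]\in T(X)$ has a Teichm\"uller-type extremal map, whether it is a Strebel point, and whether its extremal map is unique. It also determines the points of $X$ at which all extremal maps agree.
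\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X=\D/\Gamma$ is a hyperbolic Riemann surface other than the thrice-punctured sphere. The group $\Gamma$ may be of the second kind or trivial. Fix a quasiconformal map $f:X\to Y$ and a lift $\tilde f:\D\to\D$. We identify the point $[f]$ of the Teichm\"uller space $T(X)$ with the set of quasiconformal maps $g:X\to Y$ that have a lift equal to $\tilde f$ on $S^1$. The symbol $\tilde g$ always denotes this lift.

We write $\mu_g$ for the Beltrami coefficient of $g$, $K_g$ for its pointwise dilatation, and $K(g)=\|K_g\|_\infty$. The least value of $K(g)$ on $[f]$ is $K[f]$, and the maps that attain it are {\it extremal}. Let $A(X)$ be the Banach space of integrable holomorphic quadratic differentials, with the $L^1$-norm $\|\cdot\|$. A map $g$ is of {\it Teichm\"uller type} if $\mu_g=k|\varphi|/\varphi$ with $0\le k<1$ and $\varphi\in A(X)\setminus\{0\}$. When $A(X)$ is finite-dimensional, Teichm\"uller's theorem says that the extremal map is unique and of this type. Both conclusions can fail in infinite dimensions (see \cite{BLMM,GL}).

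The {\it mapping by heights} $f_\#:A(X)\to A(Y)$ sends $\varphi$ to the differential whose horizontal foliation is homotopic to the push-forward of the horizontal foliation of $\varphi$. The precise definition is recalled in \S\ref{sec:ends}. Put
\begin{equation}\label{eq:L}
L=\sup_{\varphi\in A(X)\setminus\{0\}}\max\Big\{\frac{\|f_\#(\varphi)\|}{\|\varphi\|},\frac{\|\varphi\|}{\|f_\#(\varphi)\|}\Big\}.
\end{equation}
For $\Gamma$ of the first kind, \v Sari\'c \cite[Theorem 1.1]{Saric} proved that $[f]$ contains a Teichm\"uller-type map exactly when this supremum is achieved. The compact case is due to Marden and Strebel \cite{MS-Teich}. Three problems are posed in \cite{Saric}: to remove the assumption on $\Gamma$, to recognize the Strebel points from $f_\#$, and to recognize unique extremality from $f_\#$. We solve all three.

\begin{thm}\label{thm:main}
For arbitrary $\Gamma$ and every $[f]\in T(X)$,
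$$
L=\sup_{\varphi\ne0}\frac{\|f_\#(\varphi)\|}{\|\varphi\|}=\sup_{\varphi\ne0}\frac{\|\varphi\|}{\|f_\#(\varphi)\|}=K[f].
$$
The class $[f]$ contains a Teichm\"uller-type map if and only if the supremum \eqref{eq:L} is achieved at some $\varphi$. That map is then the only extremal map. It stretches by the factor $L$ the horizontal direction of $\varphi$ if $\|f_\#(\varphi)\|=L\|\varphi\|$, and the vertical direction if $\|\varphi\|=L\|f_\#(\varphi)\|$.
\end{thm}

Define the {\it defect} of $\varphi\in A(X)$ by
$$
\Delta(\varphi)=L\|\varphi\|-\|f_\#(\varphi)\|\ge0 .
$$
By Theorem \ref{thm:main}, there is a Teichm\"uller-type map exactly when some $\varphi\neq0$ has zero defect. Our principal result says that the extremal map is unique exactly when the defect can be made arbitrarily small while the value of $|\varphi|$ at any given point is kept fixed. This holds point by point. Call $p\in X$ {\it rigid} if the lifts $\tilde g$ of all extremal maps $g\in[f]$ agree at one, hence every, lift of $p$. The value $\varphi(p)$ is computed in a fixed chart.

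\begin{thm}\label{thm:unique}
Let $\Gamma$ be arbitrary, with $\dim A(X)=\infty$. For $[f]\in T(X)$ and $p\in X$, the following are equivalent:
\begin{enumerate}
\item $p$ is rigid;
\item $\inf\{\Delta(\varphi):\varphi\in A(X),\ |\varphi(p)|=1\}=0$;
\item $\inf\{\Delta(\varphi):\varphi\in A(X),\ \int_U|\varphi|=1\}=0$ for every neighborhood $U$ of $p$.
\end{enumerate}
Hence $[f]$ has a unique extremal map if and only if {\rm(2)} holds at every point. Equivalently, there is a sequence $\varphi_n\in A(X)$ such that
$$
L\|\varphi_n\|-\|f_\#(\varphi_n)\|\to0\quad\text{and}\quad \sup_n\int_U|\varphi_n|=\infty\ \text{ for every non-empty open }U\subset X.
$$
\end{thm}

The {\it boundary dilatation} $H[f]$ is the infimum of $K(g|_{X\setminus E})$ over $g\in[f]$ and compact $E\subset X$. The class $[f]$ is a {\it Strebel point} if $H[f]<K[f]$; see Earle and Li \cite{EL} for the relation with Busemann points. A sequence of unit vectors in $A(X)$ is {\it degenerating} if it tends to zero locally uniformly.

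\begin{thm}\label{thm:strebel}
Let $\Gamma$ be arbitrary, with $\dim A(X)=\infty$. Then $H[f]$ is the maximum of $\limsup_n\|f_\#(\varphi_n)\|$ over all degenerating sequences. The class $[f]$ is a Strebel point if and only if every sequence of unit vectors with $\|f_\#(\varphi_n)\|\to L$ converges in norm.
\end{thm}

The identity $L=K[f]$ is Kerckhoff's formula \cite{Ker} for compact surfaces, and it is proved for parabolic surfaces in \cite{Saric-real}. For the heights map in the disk and the corresponding formula, see \cite{Strebel-heights,Lakic,GH}. We obtain it from versions of the Dirichlet principle and of Minsky's inequality \cite{Minsky}. These principles were extended to arbitrary surfaces by \v Sari\'c and Shima \cite{SS}; see also Sagman and \v Sari\'c \cite{SagS}. We prove the versions we need, which involve non-smooth maps and a remainder term. They show that $\Delta$ is comparable to Reich's functional $k\|\varphi\|-\re\int\mu\varphi$ of any extremal coefficient $\mu$, where $k=\|\mu\|_\infty$. Theorem \ref{thm:strebel} is thus the counterpart for heights of the known results on degenerating Hamilton sequences \cite{EL,GL}.

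The closest earlier result to Theorem \ref{thm:unique} is due to Bo\v zin, Lakic, Markovi\'c and Mateljevi\'c \cite{BLMM}. They characterize unique extremality through Reich's functional of a given extremal $\mu$. When $|\mu|$ is not constant, their criterion involves a family of modifications of $\mu$. Theorem \ref{thm:unique} does not refer to an extremal map and covers non-constant $|\mu|$ with the same condition. The rigid points are those whose variability set, in the sense of \cite{Strebel-shift,ELak}, is a single point. The main analytic tool is a Carleman-type estimate, Proposition \ref{prop:carleman}. The use of Cauchy transforms to produce bounded point evaluations comes from the theory of polynomial approximation in the mean (see \cite{Thomson}).

{\it Open problem:} Does a local maximum of $\|f_\#(\varphi)\|/\|\varphi\|$ already force a Teichm\"uller-type map?

\section{A criterion for the existence of Teichm\"uller extremal maps}

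\subsection{The ends of horizontal and vertical trajectories}\label{sec:ends}
Let $\varphi\in A(X)\setminus\{0\}$, let $\tilde\varphi$ be its lift to $\D$, and write $u_\varphi+iv_\varphi$ for a natural parameter. A trajectory of $\tilde\varphi$ is {\it regular} if it does not tend to a zero in either direction. All but countably many horizontal and vertical trajectories are regular. We use two known facts.
\begin{itemize}
\item A horizontal and a vertical trajectory of $\tilde\varphi$ meet at most once \cite[Theorem 14.2.1]{Strebel}.
\item A regular trajectory of $\tilde\varphi$ is a cross-cut of $\D$ with two distinct endpoints on $S^1$ \cite{MS-ends}.
\end{itemize}

Let $\mathcal H_\varphi$ be the set of regular horizontal trajectories of $\tilde\varphi$, with the transverse measure $m_\varphi$ given by $|dv_\varphi|$. Then $\mathcal H_{-\varphi}$ consists of the regular vertical trajectories. Let $e$ assign to a trajectory its unordered pair of endpoints. The measured lamination of $\varphi$ is $\nu_\varphi=e_*m_\varphi$.

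For arbitrary $X$ and each such $\varphi$, there is a unique $f_\#(\varphi)\in A(Y)$ with
\begin{equation}\label{eq:def}
\nu_{f_\#(\varphi)}=\tilde f_*\nu_\varphi .
\end{equation}
See \cite[\S2]{Saric}, which rests on \cite{Saric-heights,Saric-real,Saric-ft}. This is the only result about $f_\#$ that we quote. Set $f_\#(0)=0$. By \eqref{eq:def}, the map $f_\#$ depends only on $[f]$, commutes with multiplication by positive numbers, and has inverse $(f^{-1})_\#$.

Two pairs of points on $S^1$ are {\it linked} if the four points are distinct and each pair separates the other.

\begin{lem}\label{lem:link}
Trajectories $\hh\in\mathcal H_\varphi$ and $\vv\in\mathcal H_{-\varphi}$ meet if and only if $e(\hh)$ and $e(\vv)$ are linked.
\end{lem}

\begin{proof}
Cross-cuts with linked endpoints meet. Conversely, suppose that $\hh$ and $\vv$ meet at $z_0$. They cross exactly once, so it suffices to exclude a common endpoint. Assume that rays $\hh^+\subset\hh$ and $\vv^+\subset\vv$ from $z_0$ both end at $\xi\in S^1$. They bound a Jordan domain $\Omega$ with $\overline\Omega\cap S^1=\{\xi\}$.

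A regular trajectory has distinct endpoints, so it cannot stay in $\Omega$. Hence a regular horizontal trajectory through a point of $\Omega$ crosses $\vv^+$, and a regular vertical one crosses $\hh^+$. Suppose that both trajectories through $z\in\Omega$ are regular. Together with $\hh^+$ and $\vv^+$ they bound a quadrilateral $R_z\subset\Omega$ with opposite vertices $z_0$ and $z$. Its angles are $\pi/2$ or $3\pi/2$. By the Gauss--Bonnet formula, all of them are $\pi/2$ and $R_z$ contains no zeros. So $R_z$ is a Euclidean rectangle in the natural parameter.

A regular horizontal ray that enters $\Omega$ through $\vv^+$ cannot leave it, so it ends at $\xi$. We claim that almost all of these rays have infinite $\tilde\varphi$-length. Otherwise, a family of them of finite positive transverse measure has bounded lengths and covers a set $S$ of finite $\tilde\varphi$-area. The function
$$
\rho(z)=\big(|z-\xi|\log(4/|z-\xi|)\big)^{-1}
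$$
belongs to $L^2(\D)$, and $\int\rho\,|dz|=\infty$ along each ray. Fubini's theorem gives $\int_S\rho|\tilde\varphi|^{1/2}=\infty$, which contradicts the Cauchy--Schwarz inequality. The same claim holds for the vertical rays entering through $\hh^+$.

Letting $z$ run along rays of infinite length, we see from the rectangles $R_z$ that $\hh^+$ and $\vv^+$ have infinite length. We also see that both sides of $R_z$ can be arbitrarily long. These rectangles fit together to form a full quadrant $Q\subset\mathbb C$. Thus there is a holomorphic map $J:Q\to X$ with $J^*\varphi=dw^2$.

Lift $J$ to a map $\hat J$ into the double cover of $X\setminus\{\varphi=0\}$ on which $\sqrt\varphi$ is single-valued. This cover has finite area. Let $\tau$ be the unit vector along the bisector of $Q$. If $\hat J(w)=\hat J(w')$, then $\hat J(w+t\tau)=\hat J(w'+t\tau)$ for all real $t$ for which both points lie in $Q$.

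Take a closed disk $B\subset Q$ on which $\hat J$ is injective. Then the sets $\hat J(B+n\tau)$, $n\ge0$, have equal areas. For every $N$, two of the sets $\hat J(B+jN\tau)$, $j\geq 0$, must therefore meet. Translating back, we find that $\hat J(B+n\tau)$ meets $\hat J(B)$ for some $n\ge N$. By the Schwarz lemma, the ratio of $|\varphi|^{1/2}$ to the hyperbolic density at $J(w)$ is at least $\frac12\operatorname{dist}(w,\partial Q)$. So this continuous ratio is unbounded on the compact set $J(B)$, a contradiction.
\end{proof}

\subsection{Upper and lower bounds for the heights map}

\begin{lem}\label{lem:int}
Let $g\in[f]$, $\varphi\in A(X)\setminus\{0\}$ and $\psi=f_\#(\varphi)$. Then
$$
\|\varphi\|\le\int_X|du_\varphi\wedge d(v_\psi\circ g)| .
$$
\end{lem}

\begin{proof}
The group $\Gamma$ acts freely and properly on the set of linked pairs, as one sees from the crossing point of the two hyperbolic geodesics. Let $P$ be a Borel fundamental set for this action, and let $F\subset\D$ be one for the action on $\D$.

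By Lemma \ref{lem:link}, $(e\times e)^{-1}(P)$ is a fundamental set for the intersecting pairs in $\mathcal H_{-\varphi}\times\mathcal H_\varphi$. The pairs that intersect in $F$ form another fundamental set, whose measure is $\int_F|\tilde\varphi|$. Hence $(\nu_{-\varphi}\times\nu_\varphi)(P)=\|\varphi\|$.

Let $\Gamma$ act on $\mathcal H_\psi$ through the isomorphism induced by $\tilde f$, and put
$$
S=\{(\vv,\hh)\in\mathcal H_{-\varphi}\times\mathcal H_\psi:(e(\vv),\tilde f^{-1}(e(\hh)))\in P\}.
$$
The $\Gamma$-translates of $S$ are disjoint. By \eqref{eq:def}, $S$ has measure $\|\varphi\|$ with respect to $m=m_{-\varphi}\times m_\psi$. For a Borel set $E\subset\D$, let $n_E(\vv,\hh)$ count the points $z\in\vv\cap E$ with $\tilde g(z)\in\hh$. If $(\vv,\hh)\in S$, then $\tilde g(\vv)$ and $\hh$ have linked endpoints, so $n_\D(\vv,\hh)\ge1$. Therefore
$$
\|\varphi\|\le\sum_{\gamma\in\Gamma}\int_Sn_{\gamma F}\,dm=\sum_{\gamma\in\Gamma}\int_{\gamma^{-1}S}n_F\,dm\le\int n_F\,dm .
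$$

Discard from $F$ the zeros of $\tilde\varphi$ and the $\tilde g$-preimages of the zeros of $\tilde\psi$; they do not contribute. Split the rest into countably many Borel sets $E$, each contained in a $\tilde\varphi$-rectangle that $\tilde g$ maps into a $\tilde\psi$-rectangle. On such a rectangle, $v_\psi\circ\tilde g$ is absolutely continuous on almost every vertical segment. Banach's indicatrix formula and Fubini's theorem give $\int n_E\,dm=\int_E|du_\varphi\wedge d(v_\psi\circ\tilde g)|$. Summing over $E$ finishes the proof.
\end{proof}

Let $D_g(\varphi)$ be the Dirichlet integral of $v_\varphi\circ g^{-1}$ on $Y$. A change of variables gives
\begin{equation}\label{eq:D}
D_g(\varphi)=\int_X\frac{\big|1+\mu_g\varphi/|\varphi|\big|^2}{1-|\mu_g|^2}\,|\varphi| .
\end{equation}
The same identity holds over any measurable subset of $X$ and its image. The fraction lies between $1/K_g$ and $K_g$.

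\begin{prop}\label{prop:bounds}
Let $g\in[f]$, $\varphi\in A(X)\setminus\{0\}$ and $\psi=f_\#(\varphi)$. Then
\begin{equation}\label{eq:sandwich}
\frac{\|\varphi\|^2}{D_g(-\varphi)}\le\|\psi\|\le D_g(\varphi).
\end{equation}
If $M\ge K(g)$ and $s=M\|\varphi\|-\|\psi\|$, then every measurable $w:Y\to[0,1]$ satisfies
\begin{equation}\label{eq:transfer}
\int_Yw|\psi|\le2M\int_X(w\circ g)|\varphi|+2s,\qquad \int_X(w\circ g)|\varphi|\le2M\int_Yw|\psi|+2Ms .
\end{equation}
\end{prop}

\begin{proof}
Move the integral in Lemma \ref{lem:int} to $Y$ and apply the Cauchy--Schwarz inequality. Since $du_\varphi=\pm dv_{-\varphi}$, this gives $\|\varphi\|^2\le D_g(-\varphi)\|\psi\|$.

Let $\lambda$ be the length of $d(v_\varphi\circ g^{-1})$ in the $\psi$-metric, so that $\int_Y\lambda^2|\psi|=D_g(\varphi)$. Lemma \ref{lem:int}, applied to $g^{-1}$ and $\psi$, gives $\int_Y\lambda|\psi|\ge\|\psi\|$. Consequently,
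$$
0\le\int_Y(\lambda-1)^2|\psi|\le D_g(\varphi)-\|\psi\|\le s .
$$
This completes the proof of \eqref{eq:sandwich}. The integral $\int_Yw\lambda^2|\psi|$ lies between $M^{-1}$ and $M$ times $\int_X(w\circ g)|\varphi|$. So \eqref{eq:transfer} follows from $1\le2\lambda^2+2(\lambda-1)^2$ and $\lambda^2\le2+2(\lambda-1)^2$.
\end{proof}

\subsection{From the defect to the Teichm\"uller maps}
For a Beltrami differential $\mu$ and a measurable function $\beta\ge|\mu|$ with $\|\beta\|_\infty<1$, define
$$
\delta_{\mu,\beta}(\varphi)=\int_X\big(\beta|\varphi|-\re(\mu\varphi)\big),\qquad B=\frac{1+\beta}{1-\beta}.
$$
The integrand is non-negative. For $|\zeta|\le\beta$ we have
$$
\frac{|1\pm\zeta|^2}{1-|\zeta|^2}\le\frac{1+\beta^2\pm2\re\zeta}{1-\beta^2}=B^{\pm1}\mp\frac{2(\beta-\re\zeta)}{1-\beta^2},\qquad 1\le\frac1{1-\beta^2}\le B .
$$
Take $\mu=\mu_g$ and $\zeta=\mu\varphi/|\varphi|$. Then \eqref{eq:D} yields
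\begin{equation}\label{eq:Dbounds}
D_g(\varphi)\le\int_XB|\varphi|-2\delta_{\mu,\beta}(\varphi),\qquad
D_g(-\varphi)\le\int_X\frac{|\varphi|}{B}+2\|B\|_\infty\,\delta_{\mu,\beta}(\varphi).
\end{equation}

From now on, $k=(K[f]-1)/(K[f]+1)$ and $\delta_\mu=\delta_{\mu,k}$. For $|\zeta|\le k$ we have $|\zeta-k|^2\le2k(k-\re\zeta)$. Hence any $\mu_1,\mu_2$ of norm at most $k$ satisfy the infinitesimal delta inequality of \cite{BLMM},
\begin{equation}\label{eq:delta}
\int_X|\mu_1-\mu_2|^2|\varphi|\le4k\big(\delta_{\mu_1}(\varphi)+\delta_{\mu_2}(\varphi)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g$ be extremal, $\mu=\mu_g$ and $K=K[f]$. By \eqref{eq:sandwich}, $L\le K$. Combining \eqref{eq:sandwich} and \eqref{eq:Dbounds} with $1/(1+x)\ge1-x$ gives
\begin{equation}\label{eq:compare}
2\delta_\mu(\varphi)\le K\|\varphi\|-\|f_\#(\varphi)\|\le2K^3\delta_\mu(\varphi).
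\end{equation}
The Hamilton--Krushkal condition (see \cite{GL}) says that there are unit vectors $\varphi_n$ with $\delta_\mu(\varphi_n)\to0$. By \eqref{eq:compare}, $\|f_\#(\varphi_n)\|\to K$. By \eqref{eq:sandwich} and \eqref{eq:Dbounds}, $\|f_\#(-\varphi_n)\|\to1/K$. So both suprema equal $K=L$.

If $\|f_\#(\varphi)\|=L\|\varphi\|$, then $\delta_\mu(\varphi)=0$, which means that $\mu=k|\varphi|/\varphi$. If $\|\varphi\|=L\|f_\#(\varphi)\|$, then $D_g(-\varphi)\ge K\|\varphi\|$ by \eqref{eq:sandwich}. The first inequality in \eqref{eq:Dbounds} then forces $\delta_\mu(-\varphi)=0$, so $\mu=-k|\varphi|/\varphi$. In both cases the conclusion holds for every extremal $g$, so the extremal map is unique.

Conversely, let $g\in[f]$ be of Teichm\"uller type for $\varphi$, with dilatation $M$. Then $D_g(\pm\varphi)=M^{\pm1}\|\varphi\|$, so $\|f_\#(\varphi)\|=M\|\varphi\|$ by \eqref{eq:sandwich}. Thus $M\le L=K\le M$, and the supremum is achieved at $\varphi$.
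\end{proof}

The middle term of \eqref{eq:compare} is therefore $\Delta(\varphi)$, and \eqref{eq:compare} holds for every extremal coefficient $\mu$.

\section{A necessary condition for unique extremality}

In this section we prove that condition (2) of Theorem \ref{thm:unique} holds at every rigid point.

\subsection{Extremal maps with a variable bound on the dilatation}
The next lemma is the Hamilton--Krushkal argument with a variable bound. Extremal problems of this kind go back to Reich \cite{Reich}; see also \cite{Shen}. A bounded Beltrami differential $\eta$ on $Y$ is {\it infinitesimally trivial} if $\int_Y\eta\psi=0$ for all $\psi\in A(Y)$. We use two standard results.
\begin{itemize}
\item If uniformly quasiconformal maps $g_n$ converge locally uniformly to a quasiconformal map $g$, then $K_g\le\limsup K_{g_n}$ almost everywhere \cite{Strebel-conv}.
\item If $\eta$ is infinitesimally trivial, then for small $\tau$ there are maps $h_\tau\in[\mathrm{id}_Y]$ with $\|\mu_{h_\tau}-\tau\eta\|_\infty=O(\tau^2)$. This follows from the existence of local holomorphic sections of the projection onto $T(Y)$ (see \cite{GL}).
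\end{itemize}

\begin{lem}\label{lem:HK}
Let $b$ be a measurable function on $X$, bounded between two positive constants. Let $t$ be the infimum of the numbers $t'$ for which some $g\in[f]$ has $K_g\le t'b$ almost everywhere. Assume that $t\inf b>1$. Then there is $g\in[f]$ with $K_g\le tb$ and with the following property. If
$$
\mu=\mu_{g^{-1}},\qquad B=tb\circ g^{-1},\qquad \beta=\frac{B-1}{B+1},
$$
then there are unit vectors $\psi_n\in A(Y)$ with $\delta_{\mu,\beta}(\psi_n)\to0$.
\end{lem}

\begin{proof}
The lifts of a minimizing sequence are uniformly quasiconformal and have fixed boundary values. A subsequential limit gives $g\in[f]$ with $K_g\le tb$, so that $|\mu|\le\beta$.

Suppose that $\delta_{\mu,\beta}(\psi)\ge\epsilon\|\psi\|$ on $A(Y)$, where $0<\epsilon<\inf\beta$. Then $|\int_Y\mu\psi|\le\int_Y(\beta-\epsilon)|\psi|$. By the Hahn--Banach theorem there is $\mu'$ with $|\mu'|\le\beta-\epsilon$ such that $\eta=\mu-\mu'$ is infinitesimally trivial. Take $h_\tau$ as above, and put $\sigma_\tau=\mu_{h_\tau}$ and $g_\tau=h_\tau\circ g\in[f]$. Then
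$$
|\mu_{g_\tau}|^2\circ g^{-1}=\Big|\frac{\mu-\sigma_\tau}{1-\overline{\sigma_\tau}\mu}\Big|^2=|\mu|^2-2\tau(1-|\mu|^2)\re(\bar\eta\mu)+O(\tau^2),
$$
with a uniform error term.

Where $|\mu|\ge\beta-\epsilon/2$, we have $\re(\bar\eta\mu)\ge|\mu|(|\mu|-|\mu'|)\ge\epsilon^2/4$. Everywhere else, $|\mu|$ is already below $\beta-\epsilon/2$. So for small $\tau>0$ there is $c>0$ with $|\mu_{g_\tau}|\le\beta\circ g-c$ almost everywhere. This gives $K_{g_\tau}\le e^{-2c}tb$, contrary to the definition of $t$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $E\subset X$ be measurable and of positive area. Suppose that $\int_E|\varphi|\le C\Delta(\varphi)$ for all $\varphi\in A(X)$. Then there are $\epsilon>0$ and an extremal $g\in[f]$ with $K_g\le L/(1+\epsilon)$ almost everywhere on $E$.
\end{prop}

\begin{proof}
The hypothesis forces $\Delta\not\equiv0$, so $L>1$. Choose $\epsilon>0$ with $1+\epsilon<L$ and $\epsilon(4LC+2)\le1/2$. Let $b=1/(1+\epsilon)$ on $E$ and $b=1$ elsewhere. Then $L\le t\le(1+\epsilon)L\le2L$, so Lemma \ref{lem:HK} applies and provides $g$ and $\psi_n$. It suffices to prove that $t=L$.

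Put $\varphi_n=f_\#^{-1}(-\psi_n)$ and
$$
s_n=t\|\varphi_n\|-1=\Delta(\varphi_n)+(t-L)\|\varphi_n\|.
$$
Apply \eqref{eq:sandwich} and \eqref{eq:Dbounds} to $g^{-1}$. We obtain
$$
\|\varphi_n\|\le D_{g^{-1}}(-\psi_n)\le\frac1t\Big(1+\epsilon\int_{g(E)}|\psi_n|\Big)+o(1).
$$
Next use \eqref{eq:transfer} with $M=t$, and the hypothesis together with $\Delta(\varphi_n)\le s_n$. This gives
$$
s_n\le\epsilon\int_{g(E)}|\psi_n|+o(1)\le\epsilon\Big(2t\int_E|\varphi_n|+2s_n\Big)+o(1)\le\frac{s_n}2+o(1).
$$
Hence $s_n\to0$. Since $\|\varphi_n\|\ge1/L$, we have $s_n\ge(t-L)/L$, and so $t=L$.
\end{proof}

\subsection{From the value at a point to the integral over a neighborhood}

\begin{prop}\label{prop:point}
Let $\dim A(X)=\infty$, and suppose that $|\varphi(p)|\le C\Delta(\varphi)$ for all $\varphi\in A(X)$. Then there are a neighborhood $U$ of $p$ and a constant $C'$ such that $\int_U|\varphi|\le C'\Delta(\varphi)$ for all $\varphi\in A(X)$.
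\end{prop}

\begin{proof}
Let $\mu$ be an extremal coefficient. By \eqref{eq:compare}, there is $c>0$ with $c|\varphi(p)|\le\delta_\mu(\varphi)$. So the two functionals $\varphi\mapsto\int_X\mu\varphi\pm c\varphi(p)$ have norm at most $k$. By the Hahn--Banach theorem they are represented by Beltrami differentials $\mu_\pm$ of norm at most $k$. Note that $\delta_{\mu_+}+\delta_{\mu_-}=2\delta_\mu$. By \eqref{eq:delta} and \eqref{eq:compare}, the differential $\eta=(\mu_+-\mu_-)/(2c)$ satisfies
\begin{equation}\label{eq:eta}
\int_X\eta\varphi=\varphi(p),\qquad\int_X|\eta|^2|\varphi|\le kc^{-2}\Delta(\varphi).
\end{equation}

We first solve $\bar\partial V=\eta$ by a vector field with a pole at $p$. Let $\zeta$ be the chart at $p$, with $\zeta(p)=0$. Let $\chi$ be a smooth function supported in a small disk about $p$ and equal to $1$ near $p$. Put $V_0=\frac{\chi}{\pi\zeta}\frac{\partial}{\partial\zeta}$, and let $\eta_0=\bar\partial V_0$ on $X\setminus\{p\}$. Cauchy's formula gives $\int_X\eta_0\varphi=-\varphi(p)$. Thus $\sigma=\eta+\eta_0$ is infinitesimally trivial.

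The lift $\tilde\sigma$ annihilates $A(\D)$, because $\int_\D\tilde\sigma\Phi=\int_X\sigma\,\Theta\Phi$ for the Poincar\'e series $\Theta\Phi=\sum_{\gamma}(\Phi\circ\gamma)(\gamma')^2$. Hence the Cauchy transform
$$
V_1(z)=\frac1\pi\int_\D\frac{\tilde\sigma(w)}{z-w}\,dA(w)
$$
vanishes for $|z|\ge1$. It is the only continuous solution of $\bar\partial V_1=\tilde\sigma$ on $\overline\D$ that vanishes on $S^1$. So the vector field $V_1\frac{\partial}{\partial z}$ depends on $\tilde\sigma$ equivariantly under all automorphisms of $\D$. In particular, it descends to $X$. Moreover, the bound $|V_1(0)|\le2\|\sigma\|_\infty$ implies $|V_1(z)|\le2\|\sigma\|_\infty(1-|z|^2)$.

Set $V=V_1-V_0$ on $X$. Then $\bar\partial V=\eta$ away from $p$, and $V$ has bounded hyperbolic length outside each neighborhood of $p$. The function $\zeta V$ is continuous and non-zero at $p$. It lies in $W^{1,2}$ near $p$, where $\bar\partial(\zeta V)=\zeta\eta$.

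Next we remove the pole. The operator $\Theta:A(\D)\to A(X)$ is bounded and onto (see \cite{GL}), and polynomials are dense in $A(\D)$. So the Poincar\'e series of polynomials form an infinite-dimensional space. By \eqref{eq:orbit} below, they are bounded in the hyperbolic metric. Choose such a series $\varphi_0\not\equiv0$ that vanishes at $p$ to order at least $3$.

The product $W=V^3\varphi_0$ is a continuous vector field on all of $X$, of bounded hyperbolic length. It has no zeros in a punctured neighborhood of $p$. The product $V^2\varphi_0$ is a bounded function, and $\bar\partial W=3V^2\varphi_0\eta$ on $X$, including across $p$.

Thus Proposition \ref{prop:carleman}, proved below, applies to the lift of $W$, with $\omega=|\eta|$ and with $a$ constant. For small $\rho>0$, it gives together with \eqref{eq:eta}
$$
\int_{\rho\le|\zeta|\le2\rho}|\varphi|\le C'\Delta(\varphi)\qquad\text{for all }\varphi\in A(X).
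$$
The circular means of $|\varphi|$ are non-decreasing, so the same bound holds over $U=\{|\zeta|<\rho\}$.
\end{proof}

\begin{proof}[Proof that {\rm(1)} implies {\rm(2)} in Theorem \ref{thm:unique}]
If (2) fails, then by homogeneity $|\varphi(p)|\le C\Delta(\varphi)$ on $A(X)$. Propositions \ref{prop:point} and \ref{prop:lower} give a disk $U$ about $p$ and an extremal $g$ with $K_g\le L/(1+\epsilon)$ on $U$. Let $h$ be a diffeomorphism of $X$ that is the identity outside a compact subset of $U$, moves $p$, and has $K(h)\le1+\epsilon$. Then $g\circ h\in[f]$ is extremal, and its lift differs from $\tilde g$ over $p$. So $p$ is not rigid.
\end{proof}

\section{A sufficient condition for unique extremality}

We now show that the defect controls every differential near a point that is not rigid.

\begin{prop}\label{prop:nonrigid}
If $p$ is not rigid, then there are a neighborhood $U$ of $p$ and a constant $C$ such that $\int_U|\varphi|\le C\Delta(\varphi)$ for all $\varphi\in A(X)$.
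\end{prop}

\begin{proof}
Let $g_1,g_2\in[f]$ be extremal, with $\tilde g_1(\tilde p)\ne\tilde g_2(\tilde p)$ at a lift $\tilde p$ of $p$. Put $h=g_2\circ g_1^{-1}\in[\mathrm{id}_Y]$ and $\omega=|\mu_h|$. Let $\varphi\in A(X)\setminus\{0\}$ and $\psi=f_\#(\varphi)$. The constants $C_i$ below do not depend on $\varphi$.

The composition formula gives $\omega\circ g_1\le|\mu_{g_1}-\mu_{g_2}|/(1-k^2)$. By \eqref{eq:delta} and \eqref{eq:compare}, it follows that $\int_X(\omega\circ g_1)^2|\varphi|\le C_1\Delta(\varphi)$. Apply the first inequality in \eqref{eq:transfer} to $g_1$, with $M=L$ and $w=\omega^2$. We get
\begin{equation}\label{eq:omega}
\int_Y\omega^2|\psi|\le C_2\Delta(\varphi).
\end{equation}

Consider $W(z)=\tilde h(z)-z$ on $\D$. The map $\tilde h$ is quasiconformal and is the identity on $S^1$. By compactness of such maps, it moves points a bounded hyperbolic distance. Hence $|W(z)|\le C_3(1-|z|)$. Also $|W_{\bar z}|=\tilde\omega|\tilde h_z|$, where $\tilde\omega$ is the lift of $\omega$. The map $\tilde h$ extends quasiconformally across $S^1$ by reflection, so Bojarski's theorem (see \cite{AIM}) gives $\tilde h_z\in L^r(\D)$ for some $r>2$.

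Since $W(\tilde g_1(\tilde p))\ne0$, Proposition \ref{prop:carleman} on $Y$ and \eqref{eq:omega} provide a neighborhood $U'$ of $g_1(p)$, independent of $\varphi$, with $\int_{U'}|\psi|\le C_4\Delta(\varphi)$. The second inequality in \eqref{eq:transfer}, with $w$ the characteristic function of $U'$, gives the result for $U=g_1^{-1}(U')$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:unique}]
We have shown that (1) implies (2). The mean value inequality shows that (2) implies (3). Proposition \ref{prop:nonrigid} shows that (3) implies (1).

The extremal map is unique exactly when every point is rigid. In that case, list a countable base of open sets as $U_1,U_2,\dots$, repeating each set infinitely often. By (3) and homogeneity, we can choose $\varphi_n$ with $\int_{U_n}|\varphi_n|=n$ and $\Delta(\varphi_n)<1/n$. This is the required sequence. If some point is not rigid, take $U$ from Proposition \ref{prop:nonrigid}. Every sequence with $\Delta(\varphi_n)\to0$ then has $\int_U|\varphi_n|\to0$, so no such sequence exists.
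\end{proof}

Replacing open sets by measurable sets detects constant dilatation as well. The following is a form, in terms of heights, of the criterion in \cite{BLMM} for coefficients of constant modulus.

\begin{prop}
The class $[f]$ has a unique extremal map, and that map has constant dilatation, if and only if $\inf\{\Delta(\varphi):\int_E|\varphi|=1\}=0$ for every measurable $E\subset X$ of positive area.
\end{prop}

\begin{proof}
If one of the infima is positive, Proposition \ref{prop:lower} gives an extremal map of non-constant dilatation. Suppose that all of them vanish. Let $\mu_1,\mu_2$ be extremal coefficients and let $\epsilon>0$. By \eqref{eq:compare} and \eqref{eq:delta}, the integrals of $|\varphi|$ over $\{|\mu_1|<k-\epsilon\}$ and over $\{|\mu_1-\mu_2|>\epsilon\}$ are bounded by a constant times $\Delta(\varphi)$. So both sets have zero area. Hence $|\mu_1|=k$ and $\mu_1=\mu_2$ almost everywhere.
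\end{proof}

\section{The boundary dilatation and the Strebel points}

We begin by removing the weak limit from a sequence on which $\delta$ tends to zero.

\begin{lem}\label{lem:split}
Let $\delta_n=\delta_{\mu_n,\beta_n}$. Suppose that unit vectors $\varphi_n\in A(X)$ converge locally uniformly to $\varphi_\infty$ and that $\delta_n(\varphi_n)\to0$. Then $\delta_n(\varphi_n-\varphi_\infty)\to0$.
\end{lem}

\begin{proof}
The integrand of $\delta_n(\varphi)$ is non-negative and $2$-Lipschitz in $\varphi$. So for compact $E\subset X$,
$$
\delta_n(\varphi_n-\varphi_\infty)\le2\int_E|\varphi_n-\varphi_\infty|+\delta_n(\varphi_n)+2\int_{X\setminus E}|\varphi_\infty| .
$$
Let $n\to\infty$, and then let $E$ exhaust $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strebel}]
Write $H=H[f]$. Degenerating sequences exist. Indeed, choose unit vectors at mutual distances at least $1/2$, pass to a locally uniformly convergent subsequence, and normalize the consecutive differences.

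If $\varphi_n$ degenerates, $g\in[f]$ and $E$ is compact, then $D_g(\pm\varphi_n)\le K(g|_{X\setminus E})+o(1)$. By \eqref{eq:sandwich}, all limit points of $\|f_\#(\varphi_n)\|$ lie in $[1/H,H]$. This proves the formula when $H=1$.

Assume that $H>1$. Let $E_n$ be a compact exhaustion of $Y$. Apply Lemma \ref{lem:HK} to $f^{-1}$, with $b_n=2L$ on $E_n$ and $b_n=1$ elsewhere. The corresponding infimum satisfies $H\le t_n\le L$. Let $g_n\in[f]$ be the inverse of the map given by the lemma. Put $B_n=t_nb_n\circ g_n$, $\beta_n=(B_n-1)/(B_n+1)$ and $\delta_n=\delta_{\mu_{g_n},\beta_n}$. Then $H\le B_n\le2L^2$, and $B_n\ge2L$ on $g_n^{-1}(E_n)$.

Choose unit vectors $\varphi_n\in A(X)$ with $\delta_n(\varphi_n)<1/n$. By \eqref{eq:sandwich} and \eqref{eq:Dbounds},
$$
\frac1L\le\|f_\#(-\varphi_n)\|\le D_{g_n}(-\varphi_n)\le\frac1{2L}+\int_{X\setminus g_n^{-1}(E_n)}|\varphi_n|+o(1).
$$
The lifts $\tilde g_n$ are uniformly quasiconformal and have the same boundary values. So each compact subset of $X$ lies in $g_n^{-1}(E_n)$ for large $n$. Pass to a subsequence with $\varphi_n\to\varphi_\infty$ locally uniformly. The last display gives $\|\varphi_\infty\|\le1-1/(2L)$, and hence $\|\varphi_n-\varphi_\infty\|\ge1/(2L)$.

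The sequence $\xi_n=(\varphi_n-\varphi_\infty)/\|\varphi_n-\varphi_\infty\|$ therefore degenerates, and $\delta_n(\xi_n)\to0$ by Lemma \ref{lem:split}. Now \eqref{eq:Dbounds} gives $D_{g_n}(-\xi_n)\le1/H+o(1)$. By \eqref{eq:sandwich}, $\|f_\#(\xi_n)\|\ge H-o(1)$. This proves the formula for $H$.

If $H=L$, the formula provides a degenerating sequence with $\|f_\#(\varphi_n)\|\to L$, and such a sequence cannot converge in norm.

Suppose that $H<L$, so that $k>0$. Let $\mu$ be an extremal coefficient, and let $\varphi_n$ be unit vectors with $\|f_\#(\varphi_n)\|\to L$. Then $\delta_\mu(\varphi_n)\to0$ by \eqref{eq:compare}. Consider a subsequence that converges locally uniformly to $\varphi_\infty$. If $\|\varphi_n-\varphi_\infty\|$ stayed away from zero along a further subsequence, the normalized differences would degenerate. By Lemma \ref{lem:split} and \eqref{eq:compare}, their defects would tend to zero, giving $H\ge L$.

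So the subsequence converges in norm. Its limit has $\|\varphi_\infty\|=1$ and $\delta_\mu(\varphi_\infty)=0$, that is, $\mu=k|\varphi_\infty|/\varphi_\infty$. These conditions determine $\varphi_\infty$. Hence the whole sequence converges in norm.
\end{proof}

\section{A weighted estimate for holomorphic quadratic differentials}

It remains to prove the estimate used in Propositions \ref{prop:point} and \ref{prop:nonrigid}. We first record that
\begin{equation}\label{eq:orbit}
\sum_{\gamma\in\Gamma}(1-|\gamma(z)|^2)^2\le C_\Gamma\qquad\text{for all }z\in\D .
\end{equation}
To see this, let $T$ be an automorphism of $\D$ with $T(z)=0$, so that $|\gamma(z)|=|T\gamma^{-1}(0)|$. The hyperbolic disks about the points $T\gamma^{-1}(0)$, of a small radius depending only on $\Gamma$, are disjoint. Their Euclidean areas are comparable to the terms of the sum, and \eqref{eq:orbit} follows.

Unfolding \eqref{eq:orbit}, we obtain for bounded measurable $w\ge0$ on $X$, with lift $\tilde w$,
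\begin{equation}\label{eq:unfold}
\int_\D\tilde w\,(1-|z|^2)^2|\tilde\varphi|\le C_\Gamma\int_Xw|\varphi| .
\end{equation}

\begin{prop}\label{prop:carleman}
Let $\omega\ge0$ be a bounded measurable function on $X$, with lift $\tilde\omega$. Let $W:\D\to\mathbb C$ be continuous, with
$$
|W(z)|\le C_0(1-|z|),\qquad|W_{\bar z}|\le a\,\tilde\omega ,
$$
where $W_{\bar z}$ is the distributional derivative and $a\in L^r(\D)$ for some $2<r<\infty$. For every compact set $E\subset\D$ on which $W$ has no zeros, there is a constant $C$ such that
$$
\int_E|\tilde\varphi|\le C\int_X\omega^2|\varphi|\qquad\text{for all }\varphi\in A(X).
$$
\end{prop}

\begin{proof}
Choose $q\in(1,2)$ and an integer $j\ge3$ with $1/r+1/q+1/j\le1$. This is possible because $r>2$. Put $m=j+2$ and
$$
F=W^m\tilde\varphi,\qquad G=\tilde\omega^j|W|^2|\tilde\varphi| .
$$

By \eqref{eq:unfold} with $w=1$ and the mean value inequality, $\tilde\varphi(z)=O((1-|z|)^{-4})$. Since $m\ge5$, it follows that $F(z)=O(1-|z|)$. Elliptic regularity gives $W\in W^{1,r}_{\mathrm{loc}}$, so $F_{\bar z}=mW^{m-1}W_{\bar z}\tilde\varphi$. This function lies in $L^r(\D)$.

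Extend $F$ and $F_{\bar z}$ by zero outside $\D$. Cutting off in an annulus of width $\epsilon$ along $S^1$ changes $F_{\bar z}$ by a term that tends to zero in $L^1$, because $F=O(1-|z|)$. So the extension of $F_{\bar z}$ is the distributional derivative of the extension of $F$. As $F$ has compact support, $F=\frac1{\pi z}*F_{\bar z}$. The kernel is locally in $L^q$, and hence
$$
\|F\|_q\le C_1\|F_{\bar z}\|_1 .
$$
Here and below, norms are taken on $\D$ and the constants do not depend on $\varphi$.

The choice $m=j+2$ gives $m(1-1/j)+2/j=m-1$. Therefore
$$
|F_{\bar z}|\le m\,a\,\tilde\omega|W|^{m-1}|\tilde\varphi|=m\,a\,|F|^{1-1/j}G^{1/j}.
$$
Since $1/r+(1-1/j)/q+1/j\le1$ and $\D$ has finite area, H\"older's inequality yields
$$
\|F\|_q\le C_2\|a\|_r\,\|F\|_q^{1-1/j}\,\|G\|_1^{1/j}.
$$
The norm $\|F\|_q$ is finite, so $\|F\|_q\le C_3\|G\|_1$.

Finally, $G\le C_4\tilde\omega^2(1-|z|^2)^2|\tilde\varphi|$, so \eqref{eq:unfold} gives $\|G\|_1\le C_5\int_X\omega^2|\varphi|$. On $E$ the function $|W|$ is bounded below by a positive constant, so $\int_E|\tilde\varphi|\le C_6\|F\|_q$. The proposition follows.
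\end{proof}

\end{document}
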